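# A short proof of the Steiner Forest dichotomy for H-subgraph-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eagling-Vose, Kutner, Lucke, Martin, Marx, Paulusma and van Leeuwen classified the complexity of Steiner Forest on $H$-subgraph-free graphs for every connected graph $H$. We give a short, self-contained proof of their theorem. It treats the six maximal tractable cases together and solves them by minimum cuts. It uses no earlier algorithm or hardness theorem for Steiner problems.

## 1. Introduction

An instance of **Steiner Forest** consists of a graph $G$, a set of vertex pairs called *demands*, and a budget. A *solution* is an edge set that connects the two ends of every demand. The question is whether the minimum size of a solution, the *optimum*, is at most the budget.

Let $P_r$ be the path on $r$ vertices. Let $S_{a,b,c}$ be the subdivided claw whose three legs have $a$, $b$ and $c$ vertices, not counting the centre. Throughout, *$H$-free* means having no subgraph isomorphic to $H$, induced or not.

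**Theorem 1** (Eagling-Vose et al. [7]). *Let $H$ be a connected graph. Steiner Forest on $H$-free graphs is polynomial-time solvable if $H$ is a subgraph of one of*
$$P_{11},\quad S_{1,3,6},\quad S_{2,2,7},\quad S_{2,3,5},\quad S_{2,4,4},\quad S_{3,3,4},\tag{$*$}$$
*and is NP-complete otherwise.*

### Previous work

Bateni, Hajiaghayi and Marx [2] showed that the problem is polynomial for treewidth 2 and NP-complete for treewidth 3. It is fixed-parameter tractable by vertex cover number [4, 8, 9]. It is NP-complete on $H$-free graphs if some component of $H$ is neither a path nor a subdivided claw [3]. Bodlaender et al. [4] gave polynomial algorithms for several graphs $H$, including $P_9$ and $S_{1,1,4}$.

To my knowledge, the only proof of Theorem 1 is that of [7], which builds on all these results. It analyses longest paths separately for $P_{10}$, $P_{11}$ and each of the five claws. The case $S_{3,3,4}$ alone uses sixteen forbidden configurations. It also develops a hierarchy of algorithms for the resulting decompositions.

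### What is new

The theorem is unchanged. The proof is simpler in four ways.

1. One pigeonhole argument in a depth-first search tree replaces the seven longest-path analyses. We only need to exclude configurations that occur five times (Section 3).
2. The remaining pieces are stars, and one labelling problem, solved by a minimum cut, handles them all (Section 4). The algorithms for treewidth 2, vertex cover and $P_9$-free graphs are not needed.
3. Long cycles are handled once, using only that $S_{7,7,7}$ is excluded. Because we can pass to minors, we never have to classify the pieces along the cycle (Section 5).
4. The list $(*)$ follows from a short calculation instead of a sixteen-case check (Section 6).

The price is a much larger exponent in the running time. We use only textbook tools: Menger's theorem, depth-first search, minimum cuts, the NP-completeness of 3-SAT, and the fact that a minor of maximum degree at most 3 is a topological minor [5, §1.7]. Borrowed ideas are credited where they occur.

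## 2. Reductions

In Sections 2–5, $H$ is one of the six graphs in $(*)$. This suffices for the algorithmic half of the theorem.

**Every minor of an $H$-free graph is $H$-free.** Indeed, a graph with an $H$ minor contains a subdivision of $H$, and every subdivision of $H$ contains $H$. (The same observation is made for $S_{2,2,2}$ in [1].)

We may assume that the input graph is connected. A *terminal* is an end of a demand. When we contract edges, demands move with their ends, parallel edges are merged, and demands with equal ends are dropped. We write $N(D)$ for the set of vertices outside $D$ with a neighbour in $D$. Two adjacent vertices are *twins* if they have the same closed neighbourhood.

Graphs with at most two vertices are trivial. To any other instance, apply the first applicable rule below, and repeat.

**R0.** *If $v$ is a cut vertex, split $G$ into two smaller connected graphs that meet only in $v$. In each, replace the demand ends lying outside it by $v$.* The two optima add up to the original optimum.

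**R1.** *If a demand $st$ is an edge, contract it.* The optimum drops by exactly one, since any edge of the $s$–$t$ path in a solution can be exchanged for $st$.

**R2.** *If $u,v$ are twins, delete the edge $uv$.* The optimum is unchanged. Since $uv$ is not a demand, an optimal solution containing $uv$ contains another edge at $u$ or $v$, say $uw$. Exchange $uv$ for $vw$.

**R3.** *Let $abc$ be a triangle in which $c$ has degree 2. If $c$ is a terminal, delete the edge $ab$; otherwise delete $c$.* The optimum is unchanged. If $c$ is a terminal, a solution contains, say, $ca$, and then $ab$ can be exchanged for $cb$. Otherwise a single edge at $c$ is useless, and two can be replaced by $ab$.

R0 appears in [4] and R1 in [7]; R2 generalises edge deletions used in both papers.

R0 partitions the edges, and each other rule removes at least one edge. So the process takes polynomial time, and it produces only minors of $G$. In each nontrivial final instance, no demand is an edge and the graph is **reduced**: it is 2-connected, has no twins, and has no triangle containing a vertex of degree 2.

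## 3. Structure when all cycles are short

Call a connected vertex set $D$ **tame** if

- $|D|=1$, or
- $|N(D)|=2$ and $G[D]$ is a star whose leaves have degree 2 in $G$.

Otherwise call it **wild**. A two-vertex star has one centre and one leaf, and we may choose which is which. A single vertex counts as a centre without leaves.

Let $G$ be 2-connected, and let $D$ be a wild set that omits at least two vertices of $G$. By Menger's theorem there are disjoint edges $ax,by$ with $a,b\in D$ and $x,y\notin D$. We give $D$ a *type* as follows.

- If $N(D)=\{x,y\}$, the type is the pair $\{x,y\}$.
- Otherwise choose a third vertex $z\in N(D)$. By deleting an edge from a spanning tree of $G[D]$, split $D$ into adjacent connected sets $A\ni a$ and $B\ni b$. By symmetry, assume that $z$ has a neighbour in $B$. The type is the triple $(x,y,z)$.

**Lemma 2.** *A reduced $H$-free graph does not have five disjoint wild sets of the same type.*

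*Proof.* Suppose that $D_1,\dots,D_5$ are such sets.

**The type is a triple $(x,y,z)$.** Contract the two parts of each $D_i$ to vertices $a_i,b_i$. This minor has the edges $xa_i$, $a_ib_i$, $b_iy$ and $b_iz$, so it contains the 11-vertex path
$$a_1\,b_1\,y\,b_2\,a_2\,x\,a_3\,b_3\,z\,b_4\,a_4 .$$
Attaching $b_5a_5$ at $y$ gives $S_{2,2,8}$. Attaching $a_5b_5$ at $x$ gives $S_{2,5,5}$. With centre $b_1$ we also find

- $S_{3,3,4}$, with legs $yb_2a_2$, $\ zb_3a_3$, $\ a_1xa_4b_4$;
- $S_{1,3,6}$, with legs $a_1$, $\ yb_2a_2$, $\ zb_3a_3xa_4b_4$.

So the minor contains all six graphs in $(*)$, a contradiction.

**The type is a pair $\{x,y\}$.** We first show that each $D=D_i$ contains the interior of an $x$–$y$ path with at least three inner vertices. Suppose not.

If $|D|=2$, its two vertices are not twins, so one of them has degree 2 and $D$ is tame. Hence $|D|\ge3$. By Menger's theorem, every edge of $G[D]$ lies on an $x$–$y$ path through $D$. That path has only two inner vertices, so one end of the edge is adjacent to $x$ and the other to $y$.

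Let $acb$ be any path in $G[D]$. Each of $a,b$ has a neighbour in $\{x,y\}$, and these neighbours cannot be chosen distinct. So, say, both are adjacent to $x$ and neither to $y$. A neighbour $a'\ne c$ of $a$ in $D$ would have to be adjacent to $y$. Then $a'\ne b$, and the path $xbcaa'y$ would be too long. Thus the ends of every three-vertex path in $G[D]$ are leaves of $G[D]$ and have degree 2 in $G$. So $D$ is tame, a contradiction.

We therefore have an $x$–$y$ path with at least three inner vertices through each $D_i$. These paths give a $P_{11}$, running through $D_1,x,D_2,y,D_3$. They also give an $S_{3,3,7}$ centred at $x$, with short legs in $D_1$ and $D_2$ and long leg through $D_3,y,D_4$. The only remaining possibility is $H=S_{2,4,4}$.

Then $D=D_1$ has the following two properties.

**(i)** *No four-vertex path in $G[D]$ starts at a neighbour of $x$ or $y$.* If one starts at a neighbour of $x$, say, it is a leg of an $S_{2,4,4}$ centred at $x$. The second long leg follows the path through $D_2$ towards $y$, and the short leg lies in $D_3$.

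**(ii)** *No three-vertex path in $G[D]$ starts at a common neighbour of $x$ and $y$.* Such a path would be the centre and short leg of an $S_{2,4,4}$, with long legs through $x,D_2$ and through $y,D_3$.

By (i), our path through $D$ has the form $xacby$. By (i) and (ii), $N(a)\subseteq\{x,c,b\}$ and $N(b)\subseteq\{y,c,a\}$.

Suppose that $ab$ is an edge. Then $D=\{a,b,c\}$ by (i), and $c$ has at most one neighbour in $\{x,y\}$ by (ii). So $c$ has degree 2 or is a twin of $a$ or $b$. This is impossible in a reduced graph.

Hence $a$ and $b$ have degree 2. Let $u$ be any other neighbour of $c$ in $D$. The path $acu$ cannot be extended beyond $u$ in $D$, by (i), so $c$ is the only neighbour of $u$ in $D$. By (ii), applied to $uca$, the vertex $u$ has degree 2. So $D$ is tame, a contradiction. ∎

**Lemma 3.** *For every $L$ there is a $k$ with the following property. In a reduced $H$-free graph $G$ with no cycle longer than $L$, one can find in polynomial time a set $X$ of at most $k$ vertices such that every component of $G-X$ is tame.*

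*Proof.* Take a depth-first search tree with root $r$. Every edge of $G$ joins an ancestor to a descendant, so the depths of its ends differ by less than $L$. Every vertex lies on a cycle with $r$, and hence has distance less than $L$ from $r$. Therefore all depths are less than $d=L^2$.

Let $D_v$ consist of $v$ and its descendants. Put $v$ in $X$ if $D_u$ is wild for every $u$ on the tree path from $r$ to $v$, ends included. Then $r\in X$. The components of $G-X$ are the sets $D_w$ for which $w\notin X$ but the parent of $w$ is in $X$. These sets are tame.

By 2-connectivity, $r$ has one child. Now let $v\ne r$. The sets $D_w$, for children $w$ of $v$, are disjoint, and all their neighbours lie on the tree path from $r$ to $v$. The wild ones therefore have at most $d^3$ different types. By Lemma 2, $v$ has at most $4d^3$ children in $X$. Hence $|X|\le(4d^3)^d$. ∎

## 4. The algorithm when all cycles are short

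As in [7, 9], we guess how the solution connects a bounded vertex set. Minimum cuts were used for Steiner Forest in [2].

**Lemma 4.** *Fix $k$. Suppose that $G$ is connected, no demand is an edge, and we are given a nonempty set $X$ of at most $k$ vertices such that every component of $G-X$ is tame. Then the optimum can be computed in polynomial time.*

*Proof.* An *$X$-path* is a path with distinct ends in $X$ and no inner vertex in $X$. It has at most three inner vertices. A *skeleton* is a forest consisting of $X$ and some $X$-paths. It has at most one such path for each pair in $X$, so we can try all $|V(G)|^{O(k^2)}$ skeletons.

Fix a skeleton $K$, with trees $K_1,\dots,K_r$. An $X$-path that meets a star of $G-X$ contains its centre. So each component $D$ of $G-V(K)$ is a single vertex or an untouched star, and is again tame. We use the following notation.

- $c_D$ is the centre of $D$.
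- $I(D)$ is the set of indices $i$ such that $D$ has a neighbour in $K_i$.
- For a leaf $u$ of $D$, $h(u)$ is the index of the tree containing its unique neighbour outside $D$.
- $p_D$ is a rational number strictly between $\min I(D)$ and $\min I(D)+1$. Different components get different numbers.

We shall label each vertex by the index of the tree it is joined to, or by $p_D$ if there is none. Call a labelling $\lambda$ of $V(G)$ *admissible* if:

1. $\lambda=i$ on each $K_i$, and $\lambda$ takes values in $I(D)\cup\{p_D\}$ on each $D$;
2. $\lambda(s)=\lambda(t)$ for every demand $st$;
3. for every terminal leaf $u$ of each $D$, the label $\lambda(u)$ lies in the closed interval between $h(u)$ and $\lambda(c_D)$.

If $D$ has a leaf $u$, then $|I(D)|\le2$, so $h(u)$ is the least or the greatest label allowed on $D$. Thus condition 3 is a single inequality: $\lambda(u)\le\lambda(c_D)$ in the first case, and $\lambda(u)\ge\lambda(c_D)$ in the second.

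Set $w_D(p_D)=0$. For $i\in I(D)$, set $w_D(i)=1$ if $c_D$ or a terminal leaf of $D$ has a neighbour in $K_i$, and $w_D(i)=2$ otherwise. Let $t_D$ be the number of terminal leaves of $D$, and define
$$\operatorname{cost}(K,\lambda)=|E(K)|+\sum_D\bigl(t_D+w_D(\lambda(c_D))\bigr).$$
We show that the optimum equals the least cost over all $K$ and all admissible $\lambda$.

**A labelling gives a solution.** Start with $E(K)$. For each terminal leaf $u$, add its edge to $K_{h(u)}$ if $\lambda(u)=h(u)$, and its edge to the centre otherwise. For each centre $c_D$ with an integer label $i$, add the first of the following that exists:

- an edge from $c_D$ to $K_i$;
- an edge from $c_D$ to a terminal leaf $u$ with $h(u)=i$, which is already joined to $K_i$ by condition 3;
- a two-edge path from $c_D$ to $K_i$ through a non-terminal leaf.

We have used at most $\operatorname{cost}(K,\lambda)$ edges, and every centre labelled $i$ is joined to $K_i$. So is every terminal leaf $u$ labelled $i$: if $i\ne h(u)$, then $i$ and $h(u)$ are the two extreme labels, and condition 3 forces $\lambda(c_D)=i$. This satisfies all demands with integer labels.

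A demand labelled $p_D$ has both ends in $D$. They are nonadjacent, so both are leaves, and both have been joined to $c_D$.

**An optimal solution gives a labelling.** Let $F$ be an optimal solution; it is a forest. Let $K$ consist of $X$ and all $X$-paths in $F$. Then $F$ does not connect different trees of $K$. Give a vertex the label $i$ if $F$ connects it to $K_i$, and give the remaining vertices of each $D$ the label $p_D$.

A path of $F$ from $D$ to $K_i$ first meets $K$ in $K_i$, which gives condition 1. A tree of $F$ that avoids $K$ lies in a single $D$, which gives condition 2. A terminal leaf $u$ is incident with an edge of $F$, so $\lambda(u)\in\{h(u),\lambda(c_D)\}$. This gives condition 3.

Now count the edges of $F$ incident with $D$. There is at least one at each terminal leaf. If $\lambda(c_D)=i$, consider the path of $F$ from $c_D$ to $K_i$. It contributes one further edge if it is a single edge or passes through a terminal leaf, and in those cases $w_D(i)=1$. Otherwise it contributes two further edges. Summing over $D$ gives $|F|\ge\operatorname{cost}(K,\lambda)$.

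**A cheapest labelling is a minimum cut.** We use the standard network for ordered labels (see [10]). Let $\ell_1<\dots<\ell_q$ be all the labels. For each vertex $v$, take a directed path $v_0v_1\dots v_q$ from a common source to a common sink. The arc $v_{j-1}v_j$ has infinite capacity if condition 1 forbids $\lambda(v)=\ell_j$. Otherwise its capacity is $w_D(\ell_j)$ if $v=c_D$, and 0 if $v$ is not a centre. Add all reverse arcs with infinite capacity.

A finite cut then cuts exactly one forward arc of each path, and so selects a label for each vertex. Conditions 2 and 3 are a list of inequalities $\lambda(u)\le\lambda(v)$. Enforce each by infinite arcs $u_jv_j$ for $0<j<q$. Finite cuts now correspond exactly to admissible labellings, and have capacity $\operatorname{cost}(K,\lambda)-|E(K)|$. If there is no finite cut, discard $K$. ∎

Taking minors does not increase the length of a longest cycle. So the rules of Section 2, followed by Lemmas 3 and 4, give the following.

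**Proposition 5.** *For fixed $L$, Steiner Forest is polynomial-time solvable on $H$-free graphs with no cycle longer than $L$.*

## 5. Long cycles

A *necklace* is a union of connected graphs $B_1,\dots,B_m$, called *beads*, where $m\ge4$ and indices are taken modulo $m$. Consecutive beads $B_i,B_{i+1}$ share exactly one vertex, the *joint* $z_i$. Other pairs of beads are disjoint. Let $B_{ij}$ be the minor obtained by contracting all edges outside $B_i$ and $B_j$.

Necklaces with explicitly described beads appear in [1, 7]. We need only bound the cycle lengths in the beads.

**Lemma 6.** *Given a 2-connected $H$-free graph $G$ and a cycle $C$ in it of length at least $1000$, one can write $G$ in polynomial time as a necklace in which no $B_i$ or $B_{ij}$ has a cycle longer than $6000$.*

*Proof.* The graph $S=S_{7,7,7}$ contains $H$, so $G$ is $S$-free.

A *bridge* of $C$ is a chord, or a component of $G-V(C)$ together with its edges to $C$. Its *feet* are its vertices on $C$. Each bridge has at least two feet.

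Any two feet $u,v$ of a bridge have distance at most 7 on $C$. Otherwise we find $S$ centred at $u$. Two legs follow $C$, and the third goes through the bridge to $v$ and continues along the longer $v$–$u$ arc.

Since $C$ is long, all feet of a bridge therefore lie on an arc of length at most 7 whose ends are feet. Call this arc the *span* of the bridge. Call a vertex of $C$ a *joint* if it is interior to no span.

*Claim: among any 200 consecutive vertices of $C$ there is a joint.*

Suppose not, and number the vertices along $C$ so that these are $1,\dots,200$. Viewed as open intervals with integer ends, the spans cover the real interval $[1,200]$. Take a minimal subcover $(a_1,b_1),\dots,(a_q,b_q)$, ordered by left end. (Such overlapping chains go back to Dirac [6].) Then $q\ge29$, and minimality gives
$$a_1<a_2<b_1\le a_3<b_2\le a_4<b_3\le\cdots.$$
Let $Q_i$ be an $a_i$–$b_i$ path through the corresponding bridge, with no inner vertex on $C$. These bridges are distinct. Joining $b_i$ to $a_{i+2}$ along $C$, for each $i$, produces two disjoint paths. One contains $Q_1,Q_3,Q_5,\dots$ and the other contains $Q_2,Q_4,Q_6,\dots$.

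The arc from $b_{13}$ back to $a_{14}$ links these two paths and has no inner vertex on either. We now find $S$ centred at $b_{13}$. Two legs follow the first path, which has at least seven of the $Q_i$ on each side of $b_{13}$. The third follows the link and then the second path through $Q_{14},Q_{16},\dots,Q_{28}$. This proves the claim.

The joints thus cut $C$ into at least five arcs, each with at most 201 vertices. Every span lies within one arc. Each arc, together with the bridges whose spans it contains, forms a bead.

Finally, $G-V(C)$ contains no $P_{13}$. Otherwise a shortest path from $C$ to it, continued along its longer half, would give one leg of $S$, and $C$ would give the other two. Deleting at most 402 vertices from $B_i$ or $B_{ij}$ leaves a subgraph of $G-V(C)$. So their cycles have length at most $13\cdot402<6000$. ∎

The next lemma is a shorter form of the case distinction used for cyclic decompositions in [7].

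**Lemma 7.** *Steiner Forest on a given necklace reduces in polynomial time to polynomially many instances on the graphs $B_i$ and $B_{ij}$.*

*Proof.* An edge set *crosses* a bead if it connects the bead's two joints inside the bead. We construct candidate solutions of two kinds and return the smallest. Let $F$ be an optimal solution.

**Three beads are not crossed by $F$.** Try all triples of beads, and consider a demand $st$. If $s,t$ lie in a common bead, their path in $F$ stays in it, since otherwise it would cross all other beads.

If they do not, the path goes round the necklace in one of two directions. Every bead that has neither $s$ nor $t$ as a non-joint vertex is crossed in one of these directions. Our triple includes such a bead, so it determines the direction. (Discard the triple if it blocks both.) We thus know the joints $z,\dots,z'$ on the path. Replace $st$ by the consecutive pairs of the sequence $s,z,\dots,z',t$.

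Every demand now lies in a bead. Solve each bead separately with its own demands and take the union. This is always a solution of the original instance. For a correct triple, $F$ restricts to a solution in each bead, so the union is optimal.

**At most two beads are not crossed by $F$.** Try all pairs $i\ne j$, looking for one such that $F$ crosses every other bead. Solve the contracted instance on $B_{ij}$. For each $l\ne i,j$, solve the instance on $B_l$ obtained by moving all demand ends outside $B_l$ to $z_l$ and adding the demand $z_{l-1}z_l$.

The union is a solution. Indeed, it crosses every contracted bead, satisfies the demands inside such a bead, and joins the bead's other terminals to its joints. So the paths found in $B_{ij}$ extend to the required paths in $G$. For a correct pair, $F$ restricts to a solution of each of these edge-disjoint instances, so the union is optimal. ∎

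**Proof of the algorithmic half of Theorem 1.** By R0, assume that $G$ is 2-connected. Search for a cycle of length at least 1000: for each path on 1000 vertices, test whether its ends are still connected after its inner vertices are deleted.

If there is no such cycle, apply Proposition 5. Otherwise apply Lemmas 6 and 7. The resulting graphs are minors of $G$, hence $H$-free, and Proposition 5 solves them with $L=6000$. ∎

## 6. Hardness

The problem is clearly in NP. We construct three NP-hard families of instances. The first two come from 3-SAT and share the following framework.

The graph has a set $R$ of *roots*. Every other vertex forms a demand with a root or with a vertex in a different component of $G-R$. So every solution joins every vertex to a root. A solution therefore has at least $|V(G)|-|R|$ edges, with equality exactly when it is a forest with one root in each tree. Take this number as the budget. The answer is yes exactly when $V(G)$ has a colouring by $R$ in which

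- each root has its own colour,
- each colour class is connected, and
- the two ends of each demand have the same colour.

A *variable* is a non-root vertex adjacent only to roots; unless stated otherwise, it is adjacent to all of them. It can take the colour of any adjacent root. We write $u=i$ when $u$ has colour $i$.

Given a 3-CNF formula, create a variable for each literal $x$ and $\bar x$. It suffices to express two conditions:

- **(A)** at least one of $x,\bar x$ has colour 0;
- **(B)** at least one literal of each clause $\ell_1\vee\ell_2\vee\ell_3$ has colour 1.

These can be met simultaneously exactly when the formula is satisfiable.

**Family 1: $R=\{0,1\}$.** We use the gadget of [2]. Let $u,v,w$ be variables or roots. Add a new path $acb$, join $a$ and $b$ to both roots, and add the demands $au,bv,cw$. The gadget requires exactly that $c$ share its colour with $a$ or $b$. So it expresses the constraint $w\in\{u,v\}$ on colours.

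Express (A) by $0\in\{x,\bar x\}$. Express (B) by $w\in\{\ell_1,\ell_2\}$ and $1\in\{w,\ell_3\}$, with a new variable $w$.

**Family 2: $R=\{0,1,2\}$.** We use the gadget of [7]. Let $u,v$ be variables and $i$ a root. Add a new edge $ab$, join $b$ to all roots and $a$ to all roots except $i$, and add the demands $au,bv$. This expresses exactly the implication $u=i\Rightarrow v=i$.

We can now express any disjunction of statements "$v=i$" whose colours $i$ are distinct. Add a variable $s$ adjacent to just those roots, and impose $s=i\Rightarrow v=i$ for each statement. With new variables $w,p,q$ each time, express (A) by
$$(x=0\vee w=1)\wedge(\bar x=0\vee w=2),$$
and (B) by
$$(\ell_1=1\vee p=0)\wedge(p=2\vee\ell_2=1\vee q=0)\wedge(q=2\vee\ell_3=1).$$

**Family 3.** This is a standard subdivision argument; compare [3]. Take an instance from Family 1 with $m$ edges and budget $k$. Replace each vertex by a path with one vertex for each incident edge, and move its demand ends to any vertex of that path. These paths have fewer than $2m$ edges in total. Then replace each original edge by a path of length $2m$.

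The old optimum is at most $k$ exactly when the new optimum is less than $2m(k+1)$. In one direction, use the long paths of the chosen edges and all the vertex paths. In the other, keep the original edges whose long paths are used completely.

Finally, replace every edge by a path of length $h=|V(H)|$, which multiplies the optimum by $h$. The graph now has maximum degree at most 3 and no cycle of length at most $h$. Its vertices of degree 3 are at distance at least $h$ from each other.

**Proof of the hardness half of Theorem 1.** If one of the three families is $H$-free, we are done. So suppose that the connected graph $H$ occurs in a member of each family. We show that $H$ is a subgraph of a graph in $(*)$.

By Family 3, $H$ is a path or a subdivided claw.

In Family 1, deleting the two roots leaves components with at most three vertices. So if $H$ is a path, then $H\subseteq P_{11}$. Now let $H$ be a subdivided claw. If its centre is not a root, it is an end of a gadget path $acb$. The legs then start at $c$ and at the two roots, so $H\subseteq S_{2,4,4}$. If its centre is a root, at most one leg contains the other root, so $H\subseteq S_{3,3,7}$.

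It remains to consider $H=S_{a,b,c}$ with $a\le b\le c$, where $b\le3$ and $c\le7$. If $b\le2$, then $H\subseteq S_{2,2,7}$. If $b=3$, then $H$ contains disjoint copies of $P_3$ and $P_{a+c+1}$. In Family 2 every $P_3$ contains one of the three roots, so there are no four disjoint copies of $P_3$. Hence $a+c\le7$, and $H$ is a subgraph of $S_{1,3,6}$, $S_{2,3,5}$ or $S_{3,3,4}$. ∎
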